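\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\title{Dispersion of an Energy Harvesting Sensor Node}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A sensor node that runs on harvested energy must use codes of finite length, so capacity only approximates the rate available to it. We study the largest number $M^*(n,\epsilon)$ of messages that such a node, with an infinite energy buffer, can send in $n$ uses of an AWGN channel with error probability $\epsilon$. For iid harvests with mean $P$, variance $v$ and finite third moment, our main result is
$\log M^*(n,\epsilon)=\frac n2\log(1+P)+\sqrt{nV}\,\Phi^{-1}(\epsilon)+O(\log n)$, where $V=\frac{2P(P+2)+v}{4(1+P)^2}$.
This closes the gap between the known second-order bounds. We also show that the usual third-order term $\frac12\log n$ is not attained for any such harvest. Finally, we obtain the second-order term for block arrivals, and for stationary ergodic harvests under a condition on energy deficits whose exponent is sharp.
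\end{abstract}

\section{Introduction}

An energy harvesting node cannot spend energy that it has not yet collected. Its codewords therefore obey one random constraint for each channel use, in place of a single power constraint. Over a very long horizon a large buffer removes the effect of these constraints. A node with a deadline needs to know what they cost at a given block length.

We first recall what is known. For the additive white Gaussian noise (AWGN) channel with unit noise variance, an infinite buffer and mean harvest $P$, the capacity is $C=\frac12\log(1+P)$. This is due to Ozel and Ulukus \cite{OU} for iid harvests, and to Rajesh, Sharma and Viswanath \cite[Theorem 1]{RSV} for stationary ergodic ones. Under an ordinary power constraint $P$, the logarithm of the optimal code size is known much more precisely (\cite{Hay}, \cite{PPV}, \cite{TT}). It equals
\begin{equation}\label{awgn}
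nC+\sqrt{nV_0}\,\Phi^{-1}(\epsilon)+\tfrac12\log n+O(1),\qquad V_0=\frac{P(P+2)}{2(1+P)^2}.
\end{equation}

For iid harvests, Fong, Tan and Yang \cite{FTY} showed that the backoff from $nC$ is $O(\sqrt{n\log n})$. Using an argument from \cite{SS1}, they noted that its order is $\sqrt n$, and they posed the problem of finding the constant. Achievable constants are given in \cite{SS2}, \cite{FTO} and \cite{FYY}. The last two papers also treat arrivals that are constant over blocks. Converse bounds appear in \cite{FTO} and \cite{SS2}. In particular, Shenoy and Sharma \cite{SS2} proved, for the maximal error probability, the upper bound
\begin{equation}\label{ss}
nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\tfrac12\log n+O(1),
\end{equation}
with $V$ as in the abstract. These lower and upper bounds differ in the $\sqrt n$ term, and \cite{DSS} records the exact coefficient as unknown.

Our main contribution is a scheme that attains the $\sqrt n$ term of \eqref{ss}, with remainder $O(\log n)$, for every $\epsilon\in(0,1)$. By analogy with \eqref{awgn}, one might then expect all three terms of \eqref{ss} to be attainable. We disprove this for every harvest distribution with a finite third moment. We then return to the stationary ergodic harvests of \cite{RSV}. There a central limit theorem for the harvest is not enough to give the normal approximation, and the critical size of an energy deficit is $n^{3/4}$. We also settle the second-order term for block arrivals.

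The scheme keeps the truncated Gaussian signaling of \cite{RSV}, but lets the variance depend on the buffer level and on the time left. Buffer-dependent power control is familiar from throughput problems; see, e.g., \cite{SK}. The decoder is Shannon's minimum angle rule \cite{Sha}, analyzed by the random coding union bound of \cite{PPV}. The converses start from the information spectrum bound (\cite{VH}, \cite{Hay}).

Section II sets up the model. Section III gives the dispersion for iid harvests, and Section IV treats the third-order term. Sections V and VI cover stationary ergodic harvests and block arrivals. Section VII concludes. The proofs are in the appendices.

\section{Model and notation}

We use the model of \cite{RSV}, with the noise variance scaled to one. At time $k$ the node harvests energy $Y_k\ge0$, with mean $P\in(0,\infty)$. Put $S_0=0$ and $S_k=Y_1+\dots+Y_k$. The buffer level $E_k$ and the channel input $X_k$ satisfy
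\begin{equation}\label{buffer}
E_1=0,\qquad X_k^2\le E_k,\qquad E_{k+1}=E_k-X_k^2+Y_k .
\end{equation}
The output is $W_k=X_k+N_k$, with $N_k$ iid $\mathcal N(0,1)$. The message is uniform on $\{1,\dots,M\}$, and message, harvest and noise are independent. The input $X_k$ is a function of the message and $Y_1,\dots,Y_{k-1}$. The decoder sees only $W_1,\dots,W_n$. Let $M^*(n,\epsilon)$ be the largest $M$ for which the average error probability can be made at most $\epsilon$.

In a \emph{relaxed code}, both encoder and decoder know $Y_1,\dots,Y_n$ in advance, and \eqref{buffer} is weakened to
\begin{equation}\label{relaxed}
X_1^2+\dots+X_k^2\le S_k,\qquad 1\le k\le n.
\end{equation}
We prove achievability under \eqref{buffer} and converses for relaxed codes. Hence the theorems hold for every intermediate model, including that of \cite{FTY}--\cite{FYY}, where $Y_k$ may be spent at time $k$.

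Letters such as $X,Y,W,N$ without an index denote vectors of length $n$. Logarithms are natural, $\Phi$ is the standard normal distribution function, and $x^\pm=\max(\pm x,0)$. The symbols $O_p$ and $o_p$ denote orders in probability. The letter $K$ denotes a constant that may change from line to line. It may depend on $\epsilon$ and on the law of the harvest, but not on $n$ or on the code. When $v=\mathrm{Var}(Y_1)$ is finite, we write
\[
U=2P(P+2),\qquad V=\frac{U+v}{4(1+P)^2},\qquad w=v+2P^2 .
\]
The constant $U$ has the same meaning when $v=\infty$.

\section{Dispersion of the Ideal System}

\textbf{Theorem 1}: Let $\{Y_k\}$ be iid with $\Ex[Y_1^3]<\infty$. For every $\epsilon\in(0,1)$,
\begin{equation}\label{main}
\log M^*(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+O(\log n).
\end{equation}
More precisely, with $\kappa_+=3w/(8P)$,
\begin{equation}\label{lower}
\log M^*(n,\epsilon)\ge nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\left(\tfrac12-\kappa_+\right)\log n-O(\sqrt{\log n}).
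\end{equation}

\textbf{Proof:} See Appendix A.
\medskip

The node takes an iid $\mathcal N(0,1)$ codeword $G$ and sends
\begin{equation}\label{signal}
X_k=\mathrm{sgn}(G_k)\min\left(\sqrt{p_k}\,|G_k|,\sqrt{E_k}\right).
\end{equation}
The energy management policy is
\begin{equation}\label{policy}
p_k=P+\frac{E_k+b}{n-k+b}-\frac{w}{E_k+b},
\end{equation}
where $b$ is a large constant. This gives the buffer the classical drift of a Brownian excursion. The last term keeps the buffer away from zero, and the middle term empties it by time $n$.

Two properties of the policy lead to the theorem. First, the energy spent is $S_n$ up to a term of bounded mean. Thus the random energy of the Gaussian codeword adds nothing to the dispersion. Second, the squared distance between $X$ and $\sqrt P\,G$ is only of order $\log n$. Thus the decoder can ignore the power control.

Expansion \eqref{main} also holds for the maximal error probability. Indeed, the proof of \eqref{lower} gives average error at most $\epsilon-n^{-1/2}$. At least a fraction $n^{-1/2}$ of the messages then have error probability at most $\epsilon$.

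\textbf{Example 1}\\
Take exponential harvests with $P=1$, and $\epsilon=0.01$. The coefficient of $\sqrt n$ in \eqref{main} is about $-1.54$. The two save-and-transmit coefficients compared in \cite{FYY} are both below $-2.9$.

\section{The Third-Order Term}

The bound \eqref{ss} needs only the last of the $n$ constraints \eqref{relaxed}. By Theorem 1 the others cost at most $O(\log n)$. We now show that they always cost this much.

\textbf{Theorem 2}: Under the assumptions of Theorem 1, for every $\epsilon\in(0,1)$,
\[
\log M^*(n,\epsilon)\le nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\left(\tfrac12-\kappa_-\right)\log n+o(\log n),
\]
where
\[
\kappa_-=\frac{\left(\sqrt{2(1+P)^2+v}-\sqrt{4P+2}\right)^2}{280\,(1+P)^2}>0 .
\]

\textbf{Proof:} See Appendix B.
\medskip

So the third term of \eqref{ss} is never attained, even if the harvest is constant or is known in advance at both ends. For fixed $P$, both $\kappa_-$ and $\kappa_+$ grow linearly in $v$. When $v$ is large, the remainder in \eqref{main} is therefore negative and of exact order $v\log n$. In particular, $O(\log n)$ cannot in general be replaced by $o(\log n)$. We have not optimized the constant $280$.

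\section{Stationary Ergodic Harvesting}

A harvest with memory can have long dry periods that are repaid later. These may leave no trace in $S_n$, yet they restrict the encoder. We measure them by the largest deficit
\[
R_n=\max_{0\le k\le n}(kP-S_k).
\]

\textbf{Theorem 3}: Let $\{Y_k\}$ be stationary ergodic. Suppose that $(S_n-nP)/n^H$ converges in distribution to $\zeta$ for some $H\in[\frac12,1)$. Let $Z\sim\mathcal N(0,1)$ be independent of $\zeta$, and let $F$ be the distribution function of
\[
\frac{\zeta+1_{\{H=1/2\}}\sqrt U\,Z}{2(1+P)}.
\]
Assume that $F$ is continuous and strictly increasing on $\mathbb R$ (this is automatic if $H=\frac12$).

(a) If $R_n=O_p(n^\gamma)$ for some $\gamma<(1+H)/2$, then
\begin{equation}\label{general}
\log M^*(n,\epsilon)=nC+n^HF^{-1}(\epsilon)+o(n^H)\quad\text{for all }\epsilon\in(0,1).
\end{equation}

(b) Conversely, \eqref{general} implies $R_n=o_p(n^{(1+H)/2})$.

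\textbf{Proof:} See Appendix C.
\medskip

For instance, suppose that $S_n$ obeys a functional central limit theorem with asymptotic variance $v_\infty$. Then $R_n=O_p(\sqrt n)$, and the dispersion is $(U+v_\infty)/(4(1+P)^2)$. This covers iid harvests with finite variance and harvests driven by an irreducible finite Markov chain. Part (a) also covers iid harvests with $\Pr(Y_1>x)\sim cx^{-\alpha}$, $1<\alpha<2$. In that case $H=\gamma=1/\alpha$ and $F$ is a stable law.

The next example shows that the condition on $R_n$ cannot be dropped.

\textbf{Example 2}\\
Let the harvest consist of iid cycles, started in stationarity. A cycle has $\ell$ slots with harvest $0$, followed by $\ell$ slots with harvest $2P$. Let $\Pr(\ell>x)\sim x^{-\alpha}$ with $1<\alpha<2$. Complete cycles contribute nothing to $S_n-nP$, so $S_n-nP=O_p(1)$ and we may take $H=\frac12$, $\zeta=0$. The deficit $R_n$ is governed by the longest cycle and has exact order $n^{1/\alpha}$ in probability. Hence \eqref{general} holds if and only if $\alpha>4/3$.

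\section{Block Energy Arrivals}

The harvest may change more slowly than the channel is used. As in \cite{FTO} and \cite{FYY}, let $Y_k$ be constant on consecutive blocks of $L=L_n$ channel uses. The values on different blocks are iid, with a fixed law of mean $P$ and variance $v\in(0,\infty)$.

\textbf{Theorem 4}: If $L=o(n)$, then for every $\epsilon\in(0,1)$,
\[
\log M^*(n,\epsilon)=nC+\frac{\sqrt{n(U+Lv)}}{2(1+P)}\,\Phi^{-1}(\epsilon)+o(\sqrt{nL}).
\]

\textbf{Proof:} See Appendix C.
\medskip

The scale $\sqrt{nL}$ was identified in \cite{FTO}. The upper bound stated in Theorem 1 of the arXiv version of \cite{FTO} has $L(3P^2+v)$ in place of $U+Lv$, and so disagrees with our Theorems 1 and 4. That constant cannot hold as stated: it grows with $L$ even when $v=0$, where $L$ has no effect on the channel. Our constant agrees with \cite{SS2} at $L=1$, and our proofs use neither earlier converse.

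\section{Conclusions}

We have determined the dispersion of an energy harvesting node on an AWGN channel. It is attained by a Gaussian codebook with a simple buffer-dependent power control. For iid harvests, knowledge of the harvest in advance or at the receiver is worth at most $O(\log n)$ nats, and the coefficient of $\log n$ is asymptotically between $\frac12-\kappa_+$ and $\frac12-\kappa_-$. We have not determined its exact value. The second-order result extends to block arrivals and, under a deficit condition with sharp exponent, to stationary ergodic harvests.

\appendices
\section{Proof of Theorem 1}

Lemmas 1, 2 and 4 below hold for any harvest process.

\textbf{Lemma 1}: Let $N\sim\mathcal N(0,I_m)$, $h\in\mathbb R^m$, $\rho\ne0$ and $\sigma^2=4\|h\|^2+2m\rho^2$. With an absolute constant $K$, for all $x$ and all $\sigma_0>0$,
\[
\left|\Pr\left(2\langle h,N\rangle-\rho(\|N\|^2-m)\le x\right)-\Phi(x/\sigma_0)\right|\le \frac K{\sqrt m}+\left|\frac{\sigma^2}{\sigma_0^2}-1\right|.
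\]

\textbf{Proof:} Rotate $h$ so that its coordinates are equal. The random variable becomes a sum of $m$ iid terms of the form $c_1N_k+c_2(N_k^2-1)$. The $L^2$ and $L^3$ norms are equivalent on this two-dimensional space, so the Berry--Esseen theorem gives the case $\sigma_0=\sigma$. Next let $r=\sigma^2/\sigma_0^2$. Since $|x\Phi'(x)|\le\frac14$, we have $|\Phi(x/\sigma)-\Phi(x/\sigma_0)|\le\min(\frac12,\frac18|\log r|)\le|r-1|$. \hfill$\blacksquare$

Define
\[
F_n(x)=\Ex\,\Phi\left(\frac{2(1+P)x-(S_n-nP)}{\sqrt{nU}}\right).
\]
This is the distribution function of $(S_n-nP+\sqrt{nU}Z)/(2(1+P))$, with $Z$ an independent standard normal variable. Under the assumptions of Theorem 1, the Berry--Esseen theorem for $S_n$ gives
\begin{equation}\label{BE}
\sup_x\left|F_n(x)-\Phi\left(x/\sqrt{nV}\right)\right|\le K/\sqrt n .
\end{equation}

\emph{Codebook Generation:} Draw $G(1),\dots,G(M)$ independently from $\mathcal N(0,I_n)$.

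\emph{Encoding:} Let $G$ be the codeword of the message. Send \eqref{signal}, where for now $p_k\ge0$ is any function of $(G_j,Y_j)_{j<k}$. The constraint \eqref{buffer} always holds. Put $D=X-\sqrt P\,G$.

\emph{Decoding:} Choose the codeword that makes the smallest angle with $W$.

\textbf{Analysis of error events}

\textbf{Lemma 2}: Let $T$ be an independent exponential variable of mean one, and let
\[
J=\frac{n-1}2\log\frac{\|X+N\|^2}{\|D+N\|^2}.
\]
There is a constant $K_0$, depending only on $P$, such that some codebook has error probability at most
\[
\Pr\left(J\le\log M-\tfrac12\log n+K_0+T\right)+\Pr\left(\|D\|^2>nP/16\right)+K/n .
\]

\textbf{Proof:} Let $\varphi$ be the angle between $W$ and $G$. Since $W-\sqrt P\,G=D+N$, we have $\sin^{n-1}\varphi\le e^{-J}$. Outside an event of probability at most $K/n$,
\[
\tfrac34\sqrt n\le\|G\|\le2\sqrt n,\qquad \|N\|\le2\sqrt n,\qquad |\langle N,G\rangle|\le\tfrac14\sqrt{nP}\,\|G\|.
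\]
If also $\|D\|^2\le nP/16$, these bounds give $\cos\varphi\ge c_0:=\sqrt P/(12\sqrt P+8)$.

The cosine of the angle between $W$ and any other codeword has density $c_n(1-x^2)^{(n-3)/2}$, with $c_n\le\sqrt{n/(2\pi)}$. Given $W$ and $G$, that codeword therefore beats or ties $G$ with probability at most
\[
c_n\int_{\cos\varphi}^1\frac x{c_0}(1-x^2)^{(n-3)/2}dx\le\frac{e^{-J}}{c_0\sqrt n}.
\]
By the union bound, the conditional error probability is at most $\min(1,Me^{-J}/(c_0\sqrt n))$. Now use $\min(1,e^{-y})=\Pr(T\ge y)$, set $K_0=-\log c_0$, and average. \hfill$\blacksquare$

\textbf{Lemma 3}: Under the assumptions of Theorem 1, there is a constant $b$ for which the policy \eqref{policy} satisfies
\[
\Ex[E_{n+1}]=O(1),\qquad \Ex\left|\|D\|^2-\frac{3w}{4P}\log n\right|=O(\sqrt{\log n}).
\]

\textbf{Proof:} Put
\[
z_k=E_k+b,\quad \tau_k=n-k+b,\quad u_k=P-p_k=\frac w{z_k}-\frac{z_k}{\tau_k},\quad \Delta_k=Y_k-p_kG_k^2 .
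\]
We often drop the index $k$ from these quantities. Take $b\ge\max(3,2w/P)$. For $k\le n$ we have $z,\tau\ge b$, $\;P/2\le p\le P+z/\tau$, and
\[
z_{k+1}=\max(z+\Delta,\;b+Y_k).
\]
Let $\Ex_k$ and $\Pr_k$ denote conditioning on $(G_j,Y_j)_{j<k}$. Then
\begin{gather}
\Ex_k\Delta=u,\qquad \Ex_k\Delta^2=v+2p^2+u^2\le w+\frac{w^2}{z^2}+\frac{4Pz}\tau+\frac{3z^2}{\tau^2},\label{mom}\\
\Ex_k|\Delta|^3\le K\left(1+\frac{z^3}{\tau^3}\right),\qquad {\Pr}_k\left(pG_k^2>z/2\right)\le2e^{-z/(8P)}+2e^{-\tau/8}.\label{tail}
\end{gather}
Here and in Steps 1 and 2, $K$ does not depend on $b$.

\emph{Step 1: The buffer is rarely low.} For $x\ge-\frac12$ we have
$(1+x)^{-1/2}\le1-\frac x2+\frac38x^2+K|x|^3$. The right side is positive for all real $x$. Apply this with $x=\Delta/z$ when $pG_k^2\le z/2$, and use $z_{k+1}^{-1/2}\le1$ otherwise. By \eqref{mom} and \eqref{tail},
\[
\Ex_kz_{k+1}^{-1/2}-z^{-1/2}\le-\frac w8z^{-5/2}+Kz^{-7/2}+\frac{Kz^{-1/2}}\tau+2e^{-\tau/8}.
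\]
For large $b$, the second term on the right is at most $\frac w{32}z^{-5/2}$. By Young's inequality, the third is at most $\frac w{32}z^{-5/2}+K\tau^{-5/4}$. Taking expectations and summing over $k$ gives
\begin{equation}\label{low}
\sum_{k\le n}\Ex z_k^{-5/2}=O(1).
\end{equation}

\emph{Step 2: The buffer empties.} We have
$z_{k+1}^3\le z^3+3z^2\Delta+3z\Delta^2+|\Delta|^3+(b+Y_k)^3$. Let $K_b$ denote constants that may depend on $b$. For large $b$,
\[
\Ex_kz_{k+1}^3\le\left(1-\frac3\tau+\frac K{\tau^2}\right)z^3+K_bz\le\left(1-\frac2\tau\right)z^3+K_b\sqrt\tau .
\]
The last step uses $K/\tau^2\le1/(2\tau)$ and Young's inequality. Since $(\tau-1)^{3/2}\ge\tau^{3/2}-\frac32\sqrt\tau$, induction gives
\begin{equation}\label{high}
\Ex z_k^3\le\max(b^{3/2},2K_b)\,\tau_k^{3/2},\qquad k\le n+1.
\end{equation}
The case $k=n+1$ proves the first claim.

Now fix $b$, and let all constants depend on it. Put $a_k=1/z_k+z_k/\tau_k$. By \eqref{low} and \eqref{high},
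\begin{equation}\label{cube}
\sum_{k\le n}\Ex a_k^3=O(1).
\end{equation}
We will use $|u|\le Ka$, $\;1/z+1/\tau\le\min(a,2)$, and $1/\tau+1/z^2\le2\min(a,a^2)$.

\emph{Step 3: The size of the control.} Define
\[
\Theta_k=\frac{z_k^2}{\tau_k}-2w\log z_k,\qquad \xi_k=Y_k-PG_k^2,\qquad \Gamma_k=1+G_k^2+Y_k .
\]
The $\xi_k$ are iid with mean $0$ and variance $w$. Let $\mathcal B$ be the event that $pG_k^2>z/2$ or $z<2b$. Off $\mathcal B$ there is no truncation. Then $z_{k+1}-z=\Delta=\xi+uG_k^2\ge-z/2$, and $|\Delta|/z\le K(1/z+1/\tau)\Gamma$. Hence, off $\mathcal B$,
\begin{align*}
\frac{z_{k+1}^2}{\tau-1}-\frac{z^2}\tau&=\frac{z^2}{\tau^2}+\frac{2z\Delta+\Delta^2}\tau+O(a^3\Gamma^2),\\
\log\frac{z_{k+1}}z&=\frac\Delta z-\frac{\Delta^2}{2z^2}+O(a^3\Gamma^3),\\
\left(\frac1\tau+\frac w{z^2}\right)(\Delta^2-\xi^2)&=O(a^3\Gamma^2).
\end{align*}
Since $z^2/\tau^2+w/\tau+w^2/z^2=u^2+3w/\tau$, these combine to give
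\begin{equation}\label{ito}
\Theta_{k+1}-\Theta_k=-u_k^2+\frac{3w}{\tau_k}-2u_k\xi_k+\mu_k+\delta_k,
\end{equation}
where
\[
\mu_k=\left(\frac1\tau+\frac w{z^2}\right)(\xi^2-w)-2u^2(G_k^2-1),
\]
and $|\delta_k|\le Ka^3\Gamma^3$ off $\mathcal B$.

On $\mathcal B$, let \eqref{ito} define $\delta_k$. Every other term there is $O(z^2\Gamma^2)$. By \eqref{tail}, the independence of $Y_k$ and $G_k$, and the Cauchy--Schwarz inequality in $G_k$, there is $c>0$ with
\begin{equation}\label{bad}
\Ex_k[z^2\Gamma^21_{\mathcal B}]\le Kz^2(e^{-cz}+e^{-c\tau})\le Ka^3 .
\end{equation}
Thus $\sum_k\Ex|\delta_k|=O(1)$ by \eqref{cube}.

The $\mu_k$ are martingale differences with $|\mu_k|\le Ka^2\Gamma^2$. Burkholder's inequality and \eqref{cube} give
\[
\Ex\Big|\sum_k\mu_k\Big|^{3/2}\le K\sum_k\Ex|\mu_k|^{3/2}=O(1).
\]
Also $\Theta_1=O(1)$, and $\Ex|\Theta_{n+1}|=O(1)$ by \eqref{high}. Summing \eqref{ito}, we obtain
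\[
\Ex\Big|\sum_ku_k^2-3w\log n+2\sum_ku_k\xi_k\Big|=O(1).
\]
The martingale $\sum_k u_k\xi_k$ has mean zero, so $\sum_k\Ex u_k^2=O(\log n)$. Its variance is therefore $O(\log n)$, and
\begin{equation}\label{usq}
\Ex\Big|\sum_ku_k^2-3w\log n\Big|=O(\sqrt{\log n}).
\end{equation}

\emph{Step 4: The distortion.} Off $\mathcal B$,
\[
D_k^2=\frac{u^2G_k^2}{(\sqrt p+\sqrt P)^2}=\frac{u^2G_k^2}{4P}+O(a^3\Gamma).
\]
On $\mathcal B$, both $D_k^2$ and $u^2G_k^2$ are $O(z^2\Gamma)$, and \eqref{bad} applies. The martingale $\sum_ku_k^2(G_k^2-1)$ is bounded in $L^{3/2}$, just as $\sum_k\mu_k$ is. Hence $\Ex\big|\|D\|^2-\sum_ku_k^2/(4P)\big|=O(1)$. Together with \eqref{usq}, this proves the lemma. \hfill$\blacksquare$

We now prove \eqref{lower}. Write $\log M=nC+\frac12\log n+x$, with $x=O(\sqrt n)$. At a cost of $1/n$ in probability, assume $T\le\log n$. Define $\rho$ by $\frac{n-1}2\log(1+\rho)=nC+x+K_0+T$. Then
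\[
n\rho=nP+2(1+P)(x+T)+O(1),
\]
and in particular $\rho=P+O(n^{-1/2})$. The first event in Lemma 2 is $\|X+N\|^2\le(1+\rho)\|D+N\|^2$. With $h=\sqrt P\,G-\rho D$, it reads
\[
2\langle h,N\rangle-\rho(\|N\|^2-n)\le n\rho-\|X\|^2+(1+\rho)\|D\|^2 .
\]
We have $\|X\|^2=S_n-E_{n+1}$. By Lemma 3, the right side equals
\[
2(1+P)(x+\kappa_+\log n)-(S_n-nP)
\]
up to a term whose mean absolute value is $O(\sqrt{\log n})$. By Lemma 3 and the Cauchy--Schwarz inequality,
\[
\Ex\left|4\|h\|^2+2n\rho^2-nU\right|=O(\sqrt{n\log n}).
\]
Apply Lemma 1 conditionally on $(G,Y,T)$, with $\sigma_0^2=nU$. Since $\Phi$ is Lipschitz, the error probability is at most
\[
F_n(x+\kappa_+\log n)+O\big(\sqrt{(\log n)/n}\big).
\]
By \eqref{BE}, this is at most $\epsilon-n^{-1/2}$ when $x=\sqrt{nV}\Phi^{-1}(\epsilon)-\kappa_+\log n-K\sqrt{\log n}$ and $K$ is large. Rounding $M$ down to an integer gives \eqref{lower}.

\emph{Converse Part:} Call a relaxed code \emph{full} if $\|X\|^2=S_n$ always. A relaxed code of length $n-1$ becomes a full code of length $n$ if we append one symbol that spends all remaining energy and is ignored by the decoder. None of our expansions is affected by replacing $n$ with $n-1$. So all converses need only be proved for full codes.

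Let $Q=\mathcal N(0,(1+P)I_n)$. For a full code, the log-likelihood ratio of the channel against $Q$ is
\begin{equation}\label{dens}
\imath=nC+\frac{S_n-nP+2\langle X,N\rangle-P(\|N\|^2-n)}{2(1+P)}.
\end{equation}
By rotation invariance of $N$, the joint law of $(\imath,Y)$ does not depend on the code. Lemma 1 gives
\begin{equation}\label{denslaw}
\sup_x\left|\Pr(\imath\le nC+x)-F_n(x)\right|\le K/\sqrt n+K\,\Ex|S_n/n-P| .
\end{equation}

\textbf{Lemma 4}: Let $\Lambda=\Lambda(Y,W)>0$ satisfy $\int\Lambda(y,\cdot)\,dQ\le1$ for every $y$. A full code with $M$ messages and error probability at most $\epsilon$ satisfies, for all $t$,
\[
\Pr\left(\imath-(\log\Lambda)^+\le\log M-t\right)\le\epsilon+2e^{-t}.
\]

\textbf{Proof:} Fix $Y=y$. On the stated event, the channel density relative to $Q$ is at most $Me^{-t}\max(1,\Lambda)$. The decoding sets are disjoint, and each message has probability $1/M$. So the event occurs together with correct decoding with probability at most $e^{-t}\int\max(1,\Lambda)\,dQ\le2e^{-t}$. \hfill$\blacksquare$

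Take $\Lambda=1$ and $t=\frac12\log n$. In Theorem 1 we have $\Ex|S_n/n-P|\le\sqrt{v/n}$. Hence \eqref{BE} and \eqref{denslaw} show that $\log M$ is at most \eqref{ss}. With \eqref{lower}, this proves \eqref{main}. \hfill$\blacksquare$

\section{Proof of Theorem 2}

We construct a test $\Lambda$ as in Lemma 4 that uses only the outputs $W_k$ with $k\le n/2$, and that satisfies
\begin{equation}\label{test}
\Pr(\log\Lambda\ge\kappa_-\log n)\to1
\end{equation}
along every sequence of full codes. The test detects the constraints \eqref{relaxed} on about $\log_{16}n$ time scales.

Put $s=2(1+P)^2$ and $s_0=4P+2$, so that $s-s_0=2P^2>0$. For $\mu\ge0$, the inequality $\log(1+x)\ge x-x^2/2$ for $x\ge0$ gives
\begin{equation}\label{chi}
\Ex_Q\,e^{-\mu(W_k^2-1-P)}=\frac{e^{\mu(1+P)}}{\sqrt{1+2\mu(1+P)}}\le e^{s\mu^2/2}.
\end{equation}

\emph{The statistic:} Let $I_1,\dots,I_q$ be consecutive intervals starting at time 1, with $|I_j|=16^j$. Take $q$ maximal subject to their total length being at most $n/2$. Thus $q=\log n/\log16+O(1)$. Define
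\begin{align*}
y_j&=4^{-j}\sum_{k\in I_j}(Y_k-P),& d_j&=4^{-j}\sum_{k\in I_j}(X_k^2-Y_k),\\
\nu_j&=4^{-j}\sum_{k\in I_j}(2X_kN_k+N_k^2-1),& r_j&=4^{-j}\sum_{k\in I_j}(W_k^2-1-P).
\end{align*}
Then $r_j=y_j+d_j+\nu_j$. Let $f(r,y)=-|r-y|-3r$.

\emph{Behavior under a code:} By \eqref{relaxed}, $\sum_{i\le j}4^id_i\le0$, so $d_j^+\le\sum_{i<j}4^{i-j}d_i^-$. Summing over $j$ gives $\sum d_j^+\le\frac13\sum d_j^-$. Hence $\sum|d_j|\le-2\sum d_j$, and
\begin{equation}\label{fsum}
\sum_jf(r_j,y_j)\ge-\sum_j|\nu_j|+\frac12\sum_j|d_j|-3\sum_j(y_j+\nu_j).
\end{equation}
Given $(X,Y)$, the $\nu_j$ are independent and centered, with variances $\sigma_j^2=s_0+4^{1-j}(y_j+d_j)$. By \eqref{relaxed}, $\Ex\sigma_j^2\le2+\frac{64}{15}P$. Therefore both $\sum(y_j+\nu_j)$ and $\sum(|\nu_j|-\Ex[|\nu_j|\mid X,Y])$ are $O_p(\sqrt q)$.

By Lemma 1, the conditional law of $\nu_j/\sigma_j$ tends to $\mathcal N(0,1)$ as $j\to\infty$, uniformly in $(X,Y)$. Its second moment is one. So there are numbers $c_j\le1$, with $c_j\to\sqrt{2/\pi}$, such that $\Ex[|\nu_j|\mid X,Y]\le c_j\sigma_j$. Since $s_0\ge1$,
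\[
\sigma_j\le\sqrt{s_0}+2\cdot4^{-j}(|y_j|+|d_j|)\le\sqrt{s_0}+2\cdot4^{-j}|y_j|+\tfrac12|d_j| .
\]
Substituting in \eqref{fsum} gives
\begin{equation}\label{code}
\sum_jf(r_j,y_j)\ge-q\sqrt{2s_0/\pi}-o_p(q).
\end{equation}

\emph{Behavior under $Q$:} Let $g=\sqrt{2/\pi}\,(\sqrt{s+v}-\sqrt{s_0})$ and $\beta=g/(16s)$. Define
\[
\psi_j(y)=\log\Ex_Q\,e^{\beta f(r_j,y)},\qquad \log\Lambda=\sum_j\left(\beta f(r_j,y_j)-\psi_j(y_j)\right).
\]
The $r_j$ are independent under $Q$. So $\Lambda$ integrates to one for each harvest sequence.

Under $Q$, $r_j$ converges in distribution to $r\sim\mathcal N(0,s)$. By \eqref{chi}, $\Ex_Qe^{2\beta f(r_j,y)}\le e^{18\beta^2s}$. Thus $\psi_j(y)\to\psi(y):=\log\Ex e^{\beta f(r,y)}$. All these functions are $\beta$-Lipschitz, so the convergence is locally uniform. The $y_j$ are independent, have variance $v$, and converge in distribution to $y_\infty\sim\mathcal N(0,v)$. It follows that $\Ex\psi_j(y_j)\to\Ex\psi(y_\infty)$ and $\mathrm{Var}\,\psi_j(y_j)\le\beta^2v$.

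The Gaussian concentration inequality \cite[Theorem 5.5]{BLM} states that $\log\Ex e^{\phi(r)}\le\Ex\phi(r)+\lambda^2s/2$ for every $\lambda$-Lipschitz $\phi$. Since $f(\cdot,y)$ is 4-Lipschitz, $\psi(y)\le-\beta\,\Ex|r-y|+8\beta^2s$. Hence
\[
\sum_j\psi_j(y_j)\le q\left(-\beta\sqrt{2(s+v)/\pi}+8\beta^2s\right)+o_p(q).
\]
Combining this with \eqref{code}, we get $\log\Lambda\ge q(\beta g-8\beta^2s)-o_p(q)$. That is,
\[
\log\Lambda\ge\frac{(\sqrt{s+v}-\sqrt{s_0})^2}{32\pi(\log16)(1+P)^2}\log n-o_p(\log n).
\]
Since $32\pi\log16<280$, this proves \eqref{test}.

\emph{Conclusion:} Put $x=\log M-\frac12\log n$ and $\ell=\kappa_-\log n$. Lemma 4 with $t=\frac12\log n$ gives
\[
\epsilon+\frac2{\sqrt n}\ge\Pr(\imath\le x+\ell)-\Pr(x<\imath\le x+\ell,\ \log\Lambda<\ell).
\]
Condition on $X$, $Y$ and $(N_k)_{k\le n/2}$. This fixes $\Lambda$. Apply Lemma 1 to the remaining noise in \eqref{dens}. It shows that $\imath$ lies in any given interval of length $\ell$ with conditional probability $O(\log n/\sqrt n)$. By \eqref{test}, the last term above is therefore $o(\log n/\sqrt n)$. Now \eqref{BE} and \eqref{denslaw} give
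\[
\Phi\left(\frac{x+\ell-nC}{\sqrt{nV}}\right)\le\epsilon+o\left(\frac{\log n}{\sqrt n}\right).
\]
Inverting $\Phi$ proves the theorem. \hfill$\blacksquare$

\section{Proof of Theorems 3 and 4}

We treat Theorems 3(a) and 4 together. Set $L=1$ in the first and $H=\frac12$ in the second. Put $B=n/L$ and $\lambda_n=LB^H$. Then $B\to\infty$ and $\sqrt n\le\lambda_n=o(n)$.

\emph{Achievability:} We use the codebook, the signaling \eqref{signal} and the decoder of Appendix A. We construct a piecewise constant policy for which
\begin{equation}\label{goal}
\|D\|^2+E_{n+1}=o_p(\lambda_n).
\end{equation}

Choose $\gamma\in(H,(1+H)/2)$. In Theorem 3, take it large enough that $R_m=o_p(m^\gamma)$. Choose $\theta\in(0,1)$ with $\gamma':=\gamma/\theta<(1+H)/2$, and an integer $q\ge1$ with $\theta^q<H$.

Split $\{1,\dots,n\}$ into consecutive intervals $I_{-q},\dots,I_q$ of lengths $m_j=LB_j$. For $j\ne0$ take $B_j=\lfloor B^{\theta^{|j|}}\rfloor$. The interval $I_0$ takes the rest, so $B_0\sim B$. Define reserves $r_j=LB_j^\gamma$ for $|j|\le q$, and $r_{\pm(q+1)}=0$. Then
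\begin{equation}\label{res}
r_{j-1}+r_j+r_{j+1}=O(LB_j^{\gamma'})=o(m_j).
\end{equation}
Let $e_j$ be the buffer level at the start of $I_j$, and put $e_{q+1}=E_{n+1}$. The node is silent on $I_{-q}$. On each later interval $I_j$ it takes $p_k$ equal to
\[
\pi_j=\left(P+\frac{e_j-r_j-r_{j+1}}{m_j}\right)^+ .
\]

Let $\Omega$ be the event that, for every $j$ and every initial segment $I$ of $I_j$,
\[
\sum_{k\in I}(Y_k-P)\ge-\frac{r_j}4,\qquad \Big|\sum_{k\in I}(G_k^2-1)\Big|\le\frac{r_j}{4P},\qquad \sum_{k\in I_j}(Y_k-P)\le\frac{r_j}4 .
\]
The number of intervals is fixed, and $\Pr(\Omega)\to1$. For the harvest in Theorem 3, this follows from stationarity, $R_m=o_p(m^\gamma)$ and $\gamma>H$. For $G$, and for the harvest in Theorem 4, it follows from Kolmogorov's maximal inequality and $\gamma>\frac12$.

Work on $\Omega$, with $n$ large. We show by induction that, for $j>-q$, we have $e_j\ge r_j$ and $\pi_j=P+o(1)$, and that no symbol in $I_j$ is truncated. After the silent interval, $e_{1-q}=(P+o(1))m_{-q}$. By \eqref{res} and $m_{-q}=o(m_{1-q})$, the first two claims hold for $j=1-q$.

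Suppose that they hold for $j$. After $\ell$ untruncated symbols of $I_j$, the buffer level is
\[
\left(1-\frac\ell{m_j}\right)e_j+\frac\ell{m_j}(r_j+r_{j+1})+\sum(Y_k-P)-\pi_j\sum(G_k^2-1),
\]
where the sums run over those $\ell$ times. The first two terms add up to at least $r_j$. Even without the last harvest, the level is at least $r_j-r_j/4-P-r_j/2>0$. So no truncation occurs. Taking $\ell=m_j$ gives $r_{j+1}\le e_{j+1}\le r_{j+1}+2r_j$. If $j<q$, then \eqref{res} yields
\[
m_{j+1}|\pi_{j+1}-P|\le2r_j+r_{j+2}=O(LB_{j+1}^{\gamma'}),
\]
which completes the induction.

It follows that $E_{n+1}\le2r_q=o(\lambda_n)$. The same estimates give
\[
\|D\|^2\le Km_{-q}+K\sum_{j>-q}m_j(\pi_j-P)^2=O\big(LB^{\theta^q}+LB^{2\gamma'-1}\big)=o(\lambda_n).
\]
This proves \eqref{goal}.

Since $D$ is independent of $N$, \eqref{goal} also gives $\langle D,N\rangle=o_p(\lambda_n)$. Hence
\begin{align*}
\|X+N\|^2&=S_n+2\sqrt P\langle G,N\rangle+\|N\|^2+o_p(\lambda_n),\\
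\|D+N\|^2&=\|N\|^2+o_p(\lambda_n).
\end{align*}
These differ from $n(1+P)$ and $n$ by $O_p(\lambda_n)$. Expanding the logarithm in $J$, and using $\lambda_n^2/n=o(\lambda_n)$, we get
\[
J=nC+\frac{S_n-nP+2\sqrt P\langle G,N\rangle-P(\|N\|^2-n)}{2(1+P)}+o_p(\lambda_n).
\]
The part of the numerator that involves $N$ is independent of $S_n$. After division by $\sqrt{nU}$, it is asymptotically standard normal. So in Theorem 3, the law of $(J-nC)/n^H$ converges to $F$. In Theorem 4, the central limit theorem for the block values shows that
\[
\frac{2(1+P)(J-nC)}{\sqrt{n(U+Lv)}}
\]
is asymptotically standard normal. In both cases Lemma 2 gives the required lower bound, because $\log n=o(\lambda_n)$.

\emph{Converse Part:} In both settings $\Ex|S_n/n-P|\to0$. By \eqref{denslaw}, $\imath$ has the same limit law as $J$ under the same normalization. Lemma 4 with $\Lambda=1$ and $t=\log n$ gives the matching upper bound. This proves Theorems 3(a) and 4.

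\emph{Necessity of the deficit condition:} Assume \eqref{general}. Fix $\delta>0$, and let $A_n=\{R_n\ge\delta n^{(1+H)/2}\}$. Let $k^*$ be the first index that attains the maximum in $R_n$; it is a function of $Y$. With $s=2(1+P)^2$ and $\mu=\delta n^{(H-1)/2}/s$, set
\[
\log\Lambda=-\mu\sum_{k\le k^*}(W_k^2-1-P)-\frac{ns\mu^2}2 .
\]
By \eqref{chi}, $\Lambda$ satisfies the hypothesis of Lemma 4. For any full code, \eqref{relaxed} shows that the sum is at most $-R_n+O_p(\sqrt n)$. Put $c=\delta^2/(4s)$. On $A_n$ we then have
\[
\log\Lambda\ge2cn^H-O_p(n^{H/2}).
\]

Fix $x\in\mathbb R$ and put $\chi_n=(\imath-nC)/n^H$. By \eqref{general}, there are full codes with error probability at most $F(x)$ and $\log M=nC+xn^H+o(n^H)$. Apply Lemma 4 with $t=\log n$. Since $\chi_n$ has the continuous limit law $F$, we obtain
\[
F(x)+\Pr(x<\chi_n\le x+c,\ A_n)\le F(x)+o(1).
\]
The probability on the left therefore tends to zero, for every $x$. The joint law of $(\chi_n,Y)$ does not depend on the code, and $\{\chi_n\}$ is tight. Covering a large interval by finitely many intervals of length $c$, we conclude that $\Pr(A_n)\to0$. This proves Theorem 3(b). \hfill$\blacksquare$

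\begin{thebibliography}{99}
\bibitem{OU} O. Ozel and S. Ulukus, ``Achieving AWGN capacity under stochastic energy harvesting,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 10, 2012.
\bibitem{RSV} R. Rajesh, V. Sharma and P. Viswanath, ``Information capacity of an energy harvesting sensor node,'' arXiv:1212.3177.
\bibitem{Hay} M. Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 11, 2009.
\bibitem{PPV} Y. Polyanskiy, H. V. Poor and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 5, 2010.
\bibitem{TT} V. Y. F. Tan and M. Tomamichel, ``The third-order term in the normal approximation for the AWGN channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 5, 2015.
\bibitem{FTY} S. L. Fong, V. Y. F. Tan and J. Yang, ``Non-asymptotic achievable rates for energy-harvesting channels using save-and-transmit,'' arXiv:1507.02444.
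\bibitem{SS1} K. G. Shenoy and V. Sharma, ``Finite blocklength achievable rates for energy harvesting AWGN channels with infinite buffer,'' arXiv:1601.06410.
\bibitem{SS2} K. G. Shenoy and V. Sharma, ``Finite blocklength analysis of energy harvesting channels,'' arXiv:1612.06844.
\bibitem{FTO} S. L. Fong, V. Y. F. Tan and A. \"Ozg\"ur, ``On achievable rates of AWGN energy-harvesting channels with block energy arrival and non-vanishing error probabilities,'' arXiv:1701.02088.
\bibitem{FYY} S. L. Fong, J. Yang and A. Yener, ``Non-asymptotic achievable rates for Gaussian energy-harvesting channels: Save-and-transmit and best-effort,'' arXiv:1805.02829.
\bibitem{DSS} P. K. Deekshith, K. G. Shenoy and V. Sharma, ``Second order and moderate deviation analysis of a block fading channel with deterministic and energy harvesting power constraints,'' arXiv:1904.04469.
\bibitem{SK} R. Srivastava and C. E. Koksal, ``Basic performance limits and tradeoffs in energy harvesting sensor nodes with finite data and energy storage,'' arXiv:1009.0569.
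\bibitem{Sha} C. E. Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol. 38, 1959.
\bibitem{VH} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, no. 4, 1994.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\end{thebibliography}
\end{document}
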